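# Short proofs of the geometric representation theorems for unit Pisot substitutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mercat proved that the subshift of a proper, primitive, pseudo-unimodular substitution with Pisot Perron eigenvalue is a finite extension of a minimal torus translation, under a linear condition on the incidence matrix. We give a short proof that uses one coboundary and one count of lattice points. It does not need properness, and it bounds every fibre. The same coboundary gives a direct proof of Mercat's theorem that every primitive unit Pisot substitution subshift is measurably isomorphic to a domain exchange.

## 1. Introduction

Throughout, $\sigma$ is a primitive substitution on a finite alphabet $A$, with incidence matrix $M=(|\sigma b|_a)_{a,b}$ and two-sided subshift $(\Omega,S)$. We assume that the Perron eigenvalue $\beta$ of $M$ is a **Pisot unit** of degree $d+1$, with minimal polynomial $\pi$. The characteristic polynomial of $M$ may be reducible. Put
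$$\alpha=(\beta,\beta^2,\dots,\beta^d).$$
By Kronecker's theorem, translation by $\alpha$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ is minimal.

**Theorem 1.** *Suppose that every generalized eigenvector of $M$ for an eigenvalue $\gamma\ne\beta$ with $|\gamma|\ge1$ has coordinate sum zero. Then there is a continuous surjection $f:\Omega\to\mathbb T^d$ with*
$$f\circ S=f+\alpha\qquad\text{and}\qquad \sup_{\theta\in\mathbb T^d}\#f^{-1}(\theta)<\infty .$$

This contains Mercat's theorem [M, Theorem 1.2]. He also assumes that $\sigma$ is proper and that the product of the nonzero eigenvalues of $M$ is $\pm1$, which forces $\beta$ to be a unit. He concludes that almost every fibre over some minimal translation of $\mathbb T^d$ is finite.

Let $\lambda$ be Lebesgue measure. As in [M], a *domain exchange* consists of a set $R\subset\mathbb R^d$ and an almost everywhere defined map $E:R\to R$ such that:

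- $R$ is a finite union of pieces whose pairwise intersections are null;
- each piece is the closure of its interior and has null boundary;
- $E$ is a translation on the interior of each piece, and $\lambda(E(R))=\lambda(R)$.

The next statement is [M, Theorem 1.4]. It needs no hypothesis on eigenvectors.

**Theorem 2.** *With its unique invariant probability measure, $(\Omega,S)$ is measurably isomorphic, through a continuous map, to a domain exchange in $\mathbb R^d$ with normalized Lebesgue measure.*

### Previous proofs

For irreducible substitutions with the strong coincidence condition, such representations are due to Host (unpublished), Arnoux–Ito [AI] and Canterini–Siegel [CS], following Rauzy [R]. Durand and Petite [DP] removed the coincidence condition by using return words to construct a conjugate proper substitution. Mercat [M] extended their method to the present setting.

These proofs reach the torus through the domain exchange. Mercat shows that the Rauzy fractal has positive measure, obtains its interior from a theorem of Sirvent and Wang [SW], and proves that it models the subshift. He then constructs independent eigenvalues and a second fractal, and compares the two fractals by a piecewise translation.

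A second approach uses tilings. Self-similar Pisot tiling flows are boundedly finite-to-one over their maximal equicontinuous factors, by Barge–Kwapisz [BKw] and Baker–Barge–Kwapisz [BBK]; see also Barge–Kellendonk [BKe, Theorem 5.3]. So bounded fibres are a known phenomenon. To reach the subshift from there, one must also change the tile lengths by the conjugacy theorem of Clark and Sadun [ClS], which uses recognizability, and pass to a cross-section.

### What is new

The contribution is the proofs.

- Theorem 1 is proved directly on the subshift. The factor map comes from the explicit cocycle $(\beta^i-|\sigma^i a|)_{1\le i\le d}$, and its fibres are bounded by counting integers. No measure, fractal, tiling space or eigenvalue criterion is used.
- In Theorem 2, translating the pieces apart replaces the construction of a proper substitution. A positive integer weight on the letters makes the classical covering argument work for reducible substitutions, which replaces the Sirvent–Wang theorem and the estimates needed to apply it.

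Neither proof uses recognizability or changes the substitution. Theorem 1 needs only Sections 2 and 3. Section 5 recovers Mercat's dichotomy [M, Theorem 1.3] by the same method.

Several ideas are borrowed, and are proved here in the form needed. They are the prefix decomposition of Dumont and Thomas [DT], the Gottschalk–Hedlund argument [GH], bounding fibres by desubstitution [BKw, BKe], and Host's volume argument (see [AI]).

### Conventions

A word is *legal* if it is a factor of some $\sigma^n a$, and $\Omega$ is the set of two-sided sequences whose factors are all legal. We write $[u]=\{x\in\Omega:x_{[0,|u|)}=u\}$. A row vector $w\in\mathbb R^A$ is regarded as an additive function on words, so $w(\sigma u)=(wM)(u)$. Length corresponds to $\ell=(1,\dots,1)$.

We use two textbook facts [Q].

- $(\Omega,S)$ is minimal and has a unique invariant probability measure $\mu$.
- $\beta$ is a simple eigenvalue of $M$ with a positive left eigenvector $h$.

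Thus $h(\sigma^na)=\beta^nh(a)$. It follows that $\min_a|\sigma^na|\to\infty$ and that $|\sigma^na|\le\kappa\beta^n$ for some constant $\kappa$.

For each $n$, every $x\in\Omega$ can be written
$$x=S^j\sigma^ny,\qquad y\in\Omega,\quad 0\le j<|\sigma^ny_0|, \tag{1}$$
because the points of this form make up a nonempty closed invariant set. We never need this representation to be unique.

## 2. A coboundary

Let $C$ be the companion matrix of $\pi$. It sends $(s_n,\dots,s_{n+d})$ to $(s_{n+1},\dots,s_{n+d+1})$ whenever $(s_n)$ satisfies the linear recurrence with characteristic polynomial $\pi$. Since $\beta$ is a unit, $C\in GL_{d+1}(\mathbb Z)$.

For $z=(z_0,\dots,z_d)\in\mathbb R^{d+1}$, put
$$z^*=z_0\alpha-(z_1,\dots,z_d)\in\mathbb R^d .$$
The kernel of $z\mapsto z^*$ is spanned by $e=(1,\beta,\dots,\beta^d)$, and $Ce=\beta e$. Hence
$$(Cz)^*=Nz^*$$
for a matrix $N$ whose eigenvalues are the other roots of $\pi$. In particular $\|N^n\|\to0$ exponentially and $|\det N|=1/\beta$.

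**Lemma.** *Let $w\in\mathbb Z^A$ and $k\ge0$ satisfy $wM^k\pi(M)=0$. There are vectors $v(a)\in w(a)\alpha+\mathbb Z^d$, for $a\in A$, and a continuous map $\varphi:\Omega\to\mathbb R^d$ such that*
$$\varphi(Sx)=\varphi(x)+v(x_0), \tag{2}$$
$$\varphi\circ\sigma^{n+k}-N^n\,\varphi\circ\sigma^k\ \text{ is constant for each } n\ge0. \tag{3}$$

*Proof.* Define an additive function on words by
$$v(u)=\big(w(u),w(\sigma u),\dots,w(\sigma^du)\big)^*\in w(u)\alpha+\mathbb Z^d.$$
By hypothesis, $(w(\sigma^nu))_{n\ge k}$ satisfies the recurrence given by $\pi$. Therefore
$$v(\sigma^{n+k}u)=N^nv(\sigma^ku). \tag{4}$$

Let $L=\max_b|\sigma b|$. By induction on $n$, every prefix of $\sigma^na$ has the form $\sigma^n(p_n)\cdots\sigma(p_1)p_0$ with all $|p_i|\le L$. On such prefixes, $\|v\|$ is at most $L\sum_{i\ge0}\max_b\|v(\sigma^ib)\|$, which is finite by (4). The value of $v$ on a legal word is the difference of its values on two prefixes. So $v$ is bounded on legal words.

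Fix a coordinate $v_i$ of $v$. Put $s_j(x)=v_i(x_{[0,j)})$ for $j\ge0$, and $s_j(x)=-v_i(x_{[j,0)})$ for $j<0$. Then $g^+=\sup_js_j$ is lower semicontinuous and $g^-=\inf_js_j$ is upper semicontinuous. Their difference is
$$g^+(x)-g^-(x)=\sup\{|v_i(u)|:u\text{ is a factor of }x\}.$$
This is constant, since all points of a minimal subshift have the same factors. Hence $g^+$ is continuous. As $s_j(Sx)=s_{j+1}(x)-v_i(x_0)$, the functions $\varphi_i=-g^+$ satisfy (2).

By (2), $\varphi(\sigma^nSx)-\varphi(\sigma^nx)=v(\sigma^nx_0)$ for all $n$. With (4), this shows that the continuous function in (3) is $S$-invariant. It is constant by minimality. ∎

## 3. Proof of Theorem 1

**Step 1: the factor map.** We check that $\ell M^k\pi(M)=0$ for $k=\#A$, one generalized eigenspace $E_\gamma$ at a time.

- If $\gamma=0$, then $M^k$ kills $E_\gamma$.
- If $\pi(\gamma)=0$, then $\gamma$ is simple, like its conjugate $\beta$. So $\pi(M)$ kills $E_\gamma$.
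- Otherwise $\gamma$ is a nonzero algebraic integer, so it has a conjugate $\gamma'$ with $|\gamma'|\ge1$, and $\gamma'\neq\beta$. By hypothesis $\ell$ vanishes on $E_{\gamma'}$. By Galois conjugation it vanishes on $E_\gamma$, which is $M$-invariant.

Apply the Lemma with $w=\ell$, and let $f=\varphi\bmod\mathbb Z^d$. Then $f\circ S=f+\alpha$, and $f$ is onto because the translation is minimal. Let $K$ be the compact set $N^{-k}(\varphi(\Omega)-\varphi(\Omega))$. By (3),
$$\varphi(\sigma^ny')-\varphi(\sigma^ny)\in N^nK\qquad(y,y'\in\Omega,\ n\ge k). \tag{5}$$

**Step 2: a lattice count.** We claim that the sets
$$\Lambda_n=\{z\in\mathbb Z^{d+1}:\ |z_0|\le\kappa\beta^n,\ z^*\in N^nK\}$$
have at most $D$ elements, with $D$ independent of $n$.

Let $t$ be the linear form with $t\circ C=\beta t$ and $t(e)=1$. The form $z_0-t(z)$ vanishes at $e$, so it is a linear function of $z^*$. It is therefore bounded on $\bigcup_n\Lambda_n$. Hence $|t(z)|\le\kappa'\beta^n$ on $\Lambda_n$, for a constant $\kappa'$. So $C^{-n}$ maps $\Lambda_n$ injectively into the fixed set
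$$\{z\in\mathbb Z^{d+1}:\ |t(z)|\le\kappa',\ z^*\in K\}.$$
This set is finite because $z\mapsto(t(z),z^*)$ is a linear isomorphism. The claim follows.

**Step 3: the fibres.** Fix $\theta\in\mathbb T^d$ and $n\ge k$. For each $x\in f^{-1}(\theta)$, choose a representation (1) and give $x$ the label $(j,\ y_{-1}y_0y_1)$.

If $x=S^j\sigma^ny$ and $x'=S^{j'}\sigma^ny'$ both lie in this fibre, then
$$(j-j')\alpha\equiv\varphi(\sigma^ny')-\varphi(\sigma^ny)\pmod{\mathbb Z^d}.$$
By (5), $j-j'$ is the coordinate $z_0$ of some $z\in\Lambda_n$. Keeping $x'$ fixed, we see that $j$ takes at most $D$ values. So the fibre carries at most $D(\#A)^3$ labels.

The label of $x$ determines $x_i$ for all $|i|\le\min_a|\sigma^na|$. Any finitely many distinct points of the fibre therefore have distinct labels once $n$ is large. Hence $\#f^{-1}(\theta)\le D(\#A)^3$. ∎

## 4. Proof of Theorem 2

The subspace $\{w:w\pi(M)=0\}$ is rational and contains the positive vector $h$. So it contains a vector $w$ with positive integer entries. Apply the Lemma to this $w$, with $k=0$. Then $\varphi\circ\sigma^n-N^n\varphi$ is constant for each $n$.

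**Step 1: for clopen $U$, the set $\varphi(U)$ is the closure of its interior.**

Let $f=\varphi\bmod\mathbb Z^d$ and $x\in U$. Then $f(S^nx)=f(x)+w(x_{[0,n)})\alpha$. By minimality, the times $n\ge0$ with $S^nx\in U$ have bounded gaps. The corresponding integers $w(x_{[0,n)})$ increase from $0$ to infinity, with gaps at most some $G$.

The closed set $\bigcup_{0\le j<G}(f(U)+j\alpha)$ thus contains the whole forward orbit of $f(x)$ under translation by $\alpha$. So it equals $\mathbb T^d$. Finitely many translates of the compact set $\varphi(U)$ therefore cover the unit cube, and $\varphi(U)$ has an interior point.

Applying this to arbitrarily small clopen neighbourhoods of each point of $U$, and using the continuity of $\varphi$, proves the assertion.

**Step 2: cylinders with the same central letter have null overlaps.**

Write $m(U)=\lambda(\varphi(U))$ for compact $U\subset\Omega$. Fix $r\ge0$, and let $\mathcal P_r$ be the partition of $\Omega$ according to $x_{[-r,r]}$. For $U\in\mathcal P_r$ with $U\subset[a]$, put $h(U)=h(a)$.

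By (1), the sets
$$T_{b,j}=S^j\sigma^n[b],\qquad b\in A,\quad 0\le j<|\sigma^nb|,$$
cover $\Omega$. By (2) and (3), $\varphi(T_{b,j})$ is a translate of $N^n\varphi([b])$. Hence $m(T_{b,j})=\beta^{-n}m([b])$.

If $r\le j<|\sigma^nb|-r$, then $T_{b,j}$ lies in a single member of $\mathcal P_r$, whose central letter is the letter at position $j$ of $\sigma^nb$. There are at most $2r\,\#A$ other pairs $(b,j)$. Bound each $m(U)$ by the sum of $m(T_{b,j})$ over the $T_{b,j}$ that meet $U$. This gives
$$\sum_{U\in\mathcal P_r}h(U)m(U)\le\sum_b h(\sigma^nb)\,\beta^{-n}m([b])+O_r(\beta^{-n}).$$
Since $h(\sigma^nb)=\beta^nh(b)$, letting $n\to\infty$ yields
$$\sum_{a\in A}h(a)\Big(\sum_{U\in\mathcal P_r,\ U\subset[a]}m(U)-m([a])\Big)\le0 .$$
Each bracket is nonnegative by subadditivity, so each is zero. Thus $\varphi(U)\cap\varphi(U')$ is null for distinct $U,U'\in\mathcal P_r$ with the same central letter.

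**Step 3: move the letters apart.**

Choose vectors $c(a)\in\mathbb R^d$ such that the compact sets $\varphi([a])+c(a)$ are pairwise disjoint. Put
$$\Phi(x)=\varphi(x)+c(x_0),\qquad R=\Phi(\Omega).$$
By (2),
$$\Phi(Sx)=\Phi(x)+\tau_{ab}\quad\text{for }x\in[ab],\qquad\text{where }\tau_{ab}=v(a)+c(b)-c(a). \tag{6}$$

Let $\Delta$ be the set of points of $R$ with more than one preimage under $\Phi$. It is the union of the compact sets $\Phi(U)\cap\Phi(U')$, over all $r$ and all distinct $U,U'\in\mathcal P_r$. By Step 2 and the choice of $c$, it is a null Borel set.

**Step 4: for clopen $V$, the boundary of $\Phi(V)$ is null.**

The open set $W=\Phi^{-1}(\operatorname{int}R)$ is nonempty by Step 1. Let $U\subset W$ be clopen. A boundary point of $\Phi(U)$ lies in $\Phi(U)\subset\operatorname{int}R$, so it is a limit of points of $R\setminus\Phi(U)$. It therefore also lies in the compact set $\Phi(\Omega\setminus U)$. Hence $\partial\Phi(U)\subset\Delta$.

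By (6), each function $\Phi\circ S^i-\Phi$ is locally constant. By minimality and compactness, $V$ is a finite union of sets $S^iU$, with $U\subset W$ clopen and $\Phi\circ S^i-\Phi$ constant on $U$. Then $\Phi(V)$ is a finite union of translates of such sets $\Phi(U)$, so its boundary is null.

**Step 5: the isomorphism.**

For each legal word $ab$, let $R_{ab}=\Phi([ab])$. By Steps 1, 3 and 4, these sets are the closures of their interiors, have null pairwise intersections, and have null boundaries. Define $E(\xi)=\xi+\tau_{ab}$ on $\operatorname{int}R_{ab}$. The sets $R_{ab}+\tau_{ab}=\Phi(S[ab])$ have union $R$, so $(R,E)$ is a domain exchange.

Let $\psi:R\setminus\Delta\to\Omega$ be the inverse of $\Phi$. It is Borel, since $\psi^{-1}(U)=\Phi(U)\setminus\Delta$ for clopen $U$. It carries normalized Lebesgue measure to a probability measure $\nu$ with
$$\nu(U)=\lambda(\Phi(U))/\lambda(R)\qquad(U\text{ clopen}).$$
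By (6), $\nu(SU)=\nu(U)$ for clopen $U\subset[ab]$, and hence for all clopen $U$. So $\nu$ is invariant, and $\nu=\mu$.

Thus $\Phi$ and $\psi$ are mutually inverse measure-preserving maps between sets of full measure. By (6), $\Phi\circ S=E\circ\Phi$ outside the $\mu$-null set $\Phi^{-1}(\bigcup\partial R_{ab})$. ∎

## 5. The weakly irreducible case

The following is [M, Theorem 1.3]. As there, eigenvalues of $(\Omega,S)$ are those of continuous eigenfunctions. The use of return words to constrain eigenvalues goes back to Host [H].

**Corollary.** *Suppose that every eigenvalue of $M$ is zero, a root of unity or a root of $\pi$. Then either $(\Omega,S)$ is a boundedly finite-to-one extension of a minimal translation of $\mathbb T^d$, or all its eigenvalues are roots of unity. One can decide which case holds by solving a finite linear system.*

*Proof.* Write the characteristic polynomial of $M$ as $X^k\pi Q$, where all roots of $Q$ are roots of unity. Since $X^k\pi$ and $Q$ are coprime, Bézout's identity gives an integer $q\ge1$ and $w,w'\in\mathbb Z^A$ with
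$$q\ell=w+w',\qquad wM^k\pi(M)=0,\qquad w'Q(M)=0 .$$
Consider the following system in the unknown $g\in\mathbb Q^A$:
$$g(b)-g(a)=w'(a)\qquad\text{for all legal words }ab. \tag{7}$$

*Suppose (7) has a solution.* Take $\varphi$ from the Lemma for $w$, and put $f(x)=\varphi(x)+g(x_0)\alpha\bmod\mathbb Z^d$. Then $f\circ S=f+q\alpha$, and translation by $q\alpha$ is minimal.

If $S^j\sigma^ny$ and $S^{j'}\sigma^ny'$ lie in one fibre and $y_0=y_0'$, then
$$q(j-j')\alpha\equiv\varphi(\sigma^ny')-\varphi(\sigma^ny)\pmod{\mathbb Z^d}.$$
Apply (5) and Step 2 of Section 3, with $q\kappa$ in place of $\kappa$. For each letter $y_0$, the number of possible $j$ is bounded independently of $n$ and of the fibre. The label argument in Step 3 then bounds the fibres.

*Suppose (7) has no solution.* Then there is a legal word $ua$ such that $u$ begins with the letter $a$ and $w'(u)\ne0$. Otherwise, for a fixed $x\in\Omega$, the rule $g(x_i)=w'(x_{[0,i)})$ for $i\ge0$ would define a solution.

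Let $e^{2\pi i\eta}$ be an eigenvalue, and take $x\in[ua]$. The points $\sigma^nx$ and $S^{|\sigma^nu|}\sigma^nx$ both lie in $[\sigma^na]$. Shift both to the middle of this word. Uniform continuity of the eigenfunction gives $\eta|\sigma^nu|\to0$ modulo $1$. Taking integer linear combinations, we get $\eta s_n\to0$ modulo $1$, where
$$s_n=\big(q\ell M^{n+k}\pi(M)\big)(u)=\big(w'M^{n+k}\pi(M)\big)(u).$$

The integer sequence $(s_n)$ satisfies the recurrence given by $Q$. It is not identically zero. Otherwise $(w'(\sigma^nu))_{n\ge0}$ would satisfy the recurrences of the coprime polynomials $Q$ and $X^k\pi$, forcing $w'(u)=0$.

Now $Q$ divides a power of $X^p-1$ for some $p\ge1$. Apply the operator $(s_n)\mapsto(s_{n+p}-s_n)$ repeatedly, and keep the last nonzero sequence $(s'_n)$. It is a periodic integer sequence, and $\eta s'_n\to0$ modulo $1$. Hence $\eta$ is rational. ∎
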